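\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{say}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{{\it QED}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\newcommand{\mfu}{{\mathfrak U}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bh}{{\mathbf h}}

\begin{document}

\title[Tensor products of Hitchin pairs]{Semistability of tensor products of Hitchin pairs\\ -- An elementary approach}
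\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balaji and Parameswaran that, on a smooth projective curve, the tensor product of semistable Hitchin pairs of ranks $m$ and $n$ is semistable, in characteristic $0$ and in characteristic $p>m+n-2$. In characteristic $p$ the proof uses only linear algebra and Riemann's inequality. The method also gives their theorem on representations of low height.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Fix an algebraically closed field $k$, a smooth projective curve $X$ over $k$ and a vector bundle $\mfu$ on $X$. A Hitchin pair consists of a vector bundle $V$ and a Higgs field $\theta:V\to V\otimes\mfu$. For $k=\mathbb C$ and $\mfu=\Omega^1_X$, the analytic theory of Hitchin (\cite{Hi}) and Simpson (\cite{Si}) shows that semistability of such pairs survives tensor products. Balaji and Parameswaran (\cite{BP}) proved this algebraically and for every $\mfu$. Their theorem also holds in characteristic $p$, under the bound on the ranks that Ilangovan, Mehta and Parameswaran (\cite{IMP}) had found for bundles with no Higgs field.

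We know of two algebraic routes to this theorem. The first is taken in \cite{BP} and was extended to connections by Fernandez Herrero and Zhang (\cite{FZ}). It goes through the instability flag of Kempf (\cite{Ke}) and Ramanan--Ramanathan (\cite{RR}). It needs invariant theory in characteristic $p$ to produce a semi-invariant polynomial, the rationality theorem of \cite{IMP} to define the flag over $k(X)$, and a further argument to make the flag compatible with $\theta$. In \cite{BP} this last step uses Hitchin schemes and the Hesselink--Kirwan stratification. The second route treats Higgs fields with values in differential forms, possibly logarithmic. It is followed by Lan, Sheng, Yang and Zuo (\cite{LSYZ}) and by Sheng and Wang (\cite{SW}), and rests on the inverse Cartier transform and the existence of semistable Higgs--de Rham flows (\cite{LSZ}, \cite{La}).

Our purpose is to give a proof that needs none of these tools. Its principle is as follows. To a subspace $F\subset V\otimes W$ we attach filtrations of $V$ and $W$, with weights $\lambda$, by maximizing a quadratic function. The first order condition at the maximum is an inequality
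\[
\wt(\gr F,\nu)\le\langle\lambda,\nu\rangle ,
\]
valid for arbitrary weights $\nu$ on arbitrary homogeneous bases of $\gr V$ and $\gr W$. We make two choices of $\nu$. The first is the position of a vector in a Jordan string. It shows that operators preserving $F$ preserve the filtrations, which gives rationality and compatibility with $\theta$ at once. The second is the list of degrees of line bundles that nearly split a Frobenius pull-back of $\gr V$ and $\gr W$. It bounds $\deg F$.

Several ingredients are borrowed, although we prove them here. The filtrations are Kempf's, in the form used for tensor products by Faltings (\cite{Fa}) and Totaro (\cite{To}); see also \cite{Co}, and \cite{BC}, \cite{CY} for the arithmetic case. The inequality above is the numerical content of \cite[Proposition 1.12]{RR}, and the passage to $\gr F$ comes from that paper too. That rationality depends on infinitesimal symmetries of $F$ is an idea of \cite{RR} and \cite{IMP}. Lemma \ref{lefschetz} is a classical $\mathfrak{sl}_2$ computation, and Lemma \ref{minkowski} is Minkowski's second theorem for function fields. Removing a bounded error by Frobenius is a familiar device (cf.\ \cite{Ba}, and the absolute Siegel lemma of \cite{RT}). What is new, as far as we know, is that these two choices of $\nu$ replace the rest of the theory. Even the uniqueness of Kempf's filtration is not needed.

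We prove the following statements. The first is \cite[Theorem 1.1]{BP}, without the hypothesis made there that the determinants are trivial. The second is the version for principal bundles in \cite[\S\S7--8]{BP}.

\begin{theorem}\label{A} {\rm (Theorem \ref{charp}, Theorem \ref{charzero})}
The tensor product of two semistable Hitchin pairs of ranks $m$ and $n$ is semistable, provided that $k$ has characteristic $0$, or characteristic $p$ with
\[
m+n<p+2 .
\]
\end{theorem}

\begin{theorem}\label{B} {\rm (Theorem \ref{lowheight})}
For a semisimple group $G$, every representation of low height takes semistable principal $G$--Hitchin pairs to semistable Hitchin pairs.
\end{theorem}

The paper is arranged as follows. Section 2 has the definitions and two lemmas on curves. Section 3 proves the basic inequality, and Section 4 deduces the invariance of the filtrations. Section 5 completes the proof of Theorem \ref{A}, first in characteristic $p$ and then, by specialization, in characteristic $0$. Section 6 adapts the argument to Theorem \ref{B}, and is the only place where algebraic groups appear. The separate theorem of \cite{BP} on polystability is not treated.

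\section{Hitchin pairs and bundles on curves}

We write $g$ for the genus of $X$, $K=k(X)$ for its function field, $V_K$ for the generic fibre of a bundle $V$, and $\mu(V)=\deg V/\rk V$. Subbundles of $V$ correspond bijectively to subspaces of $V_K$.

\begin{definition}
A {\em Hitchin pair} is a vector bundle $V$ with an $\co_X$--linear map $\theta_V:V\to V\otimes\mfu$. A subsheaf $F$ is {\em invariant} if $\theta_V(F)\subset F\otimes\mfu$. The pair is {\em semistable} if $\mu(F)\le\mu(V)$ for all invariant $F\neq0$. The tensor product of two pairs carries the field $\theta_V\otimes1+1\otimes\theta_W$.
\end{definition}

\begin{remark}\label{components}
The condition $\theta\wedge\theta=0$ of \cite{BP} will play no role. A basis of $\mfu_K$ turns $\theta_V$ into a list of endomorphisms $\theta_V^i$ of $V_K$. A subbundle is invariant exactly when its generic fibre is stable under all the $\theta^i_V$. Saturation preserves invariance and does not lower the degree, so semistability can be tested on subbundles.
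\end{remark}

\begin{say}{\bf The Frobenius tower.}
Suppose that $k$ has characteristic $p$. Put $K_\ell=K^{1/p^\ell}$ and $K_\infty=\bigcup_\ell K_\ell$. Let $\phi_\ell:X_\ell\to X$ be the normalization of $X$ in $K_\ell$. It has degree $p^\ell$. The curve $X_\ell$ {\em again has genus $g$}, because $f\mapsto f^{p^\ell}$ is an isomorphism $K_\ell\to K$ carrying $k$ onto $k$. For $\ell\ge1$ we can write $K_\ell=K_{\ell-1}(t)$, an extension of degree $p$ with $t^p\in K_{\ell-1}$. Then $\partial_\ell=d/dt$ is a derivation of $K_\ell$ with kernel $K_{\ell-1}$.
\end{say}

\begin{lemma}\label{descent}
A subspace of $K_\ell^{\,m}$ that is stable under $\partial_\ell$, acting on coordinates, is defined over $K_{\ell-1}$.
\end{lemma}

\begin{proof}
Take its basis in reduced echelon form. The derivative of a basis vector lies in the subspace and has all pivot coordinates zero. Hence it vanishes.
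\end{proof}

\begin{lemma}\label{minkowski}
A vector bundle $E$ of rank $s$ on a smooth projective curve $Y$ of genus $g$ embeds, as a sheaf, in a sum of line bundles $\cl_1\oplus\dots\oplus\cl_s$ with
\[
\deg E\le\sum_i\deg\cl_i\le\deg E+sg .
\]
\end{lemma}

\begin{proof}
Fix a point $y\in Y$. The spaces $H_j=H^0(E^*(jy))$, $j\in\mathbb Z$, form an increasing sequence in the generic fibre of $E^*$. They vanish for $j\ll0$ and span that fibre for $j\gg0$. Let $E_j\subset E^*$ be the subbundle generically spanned by $H_j$. Choose a basis $\sigma_1,\dots,\sigma_s$ of the generic fibre with $\sigma_i\in H_{j_i}$ and $\#\{i:j_i\le j\}=\rk E_j$ for all $j$. The $\sigma_i$ define an injection $E\to\bigoplus\co_Y(j_iy)$, and its determinant gives the first inequality.

Evaluating sections of $E_j(jy)$ at $y$ shows that $\dim H_j-\dim H_{j-1}\le\rk E_j$. Sum this over $j\le J$, with $J$ large, and apply Riemann's inequality:
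\[
-\deg E+s(J+1-g)\le\dim H_J\le\sum_i(J+1-j_i).
\]
Thus $\sum j_i\le\deg E+sg$.
\end{proof}

\section{Optimal filtrations}

In this section and the next, $V$ and $W$ are vector spaces of dimensions $m$ and $n$ over an arbitrary field $L$, and $F\subset V\otimes W$ is a subspace of dimension $r>0$. We use the standard inner product on $\br^{m+n}$.

\begin{say}{\bf Frames and weights.}
A {\em frame} $\be$ is a pair of bases, $(e_i)$ of $V$ and $(f_j)$ of $W$. Together with a vector $\lambda=(a_1,\dots,a_m;b_1,\dots,b_n)\in\br^{m+n}$ it defines decreasing filtrations indexed by $\br$:
\begin{gather*}
V^a=\operatorname{span}\{e_i:a_i\ge a\},\qquad W^b=\operatorname{span}\{f_j:b_j\ge b\},\\
(V\otimes W)^c=\sum_{a+b\ge c}V^a\otimes W^b .
\end{gather*}
Put $\gr^aV=V^a/V^{>a}$ and $\gr V=\bigoplus_a\gr^aV$, and likewise for the other spaces. Then $\gr(V\otimes W)=\gr V\otimes\gr W$. The filtration induced on $F$ gives an $r$--dimensional subspace $\gr F\subset\gr V\otimes\gr W$. Define
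\[
\wt_\be(F,\lambda)=\sum_c c\,\dim\gr^cF .
\]
Both this number and $|\lambda|$ depend only on the filtrations of $V$ and $W$, and neither changes when $L$ is extended.

For a set $I$ of $r$ pairs $(i,j)$, let $e_I$ be the exterior product of the corresponding $e_i\otimes f_j$, and put $\lambda(I)=\sum_{(i,j)\in I}(a_i+b_j)$. Let $\omega=\sum\omega_Ie_I$ generate $\bigwedge^rF$. Computing $\omega$ from a basis of $F$ that lifts a homogeneous basis of $\gr F$, we find
\begin{equation}\label{plucker}
\wt_\be(F,\lambda)=\min\{\lambda(I):\omega_I\neq0\}.
\end{equation}
We also find that {\em the terms of $\omega$ attaining this minimum add up to a generator of $\bigwedge^r\gr F$}, when they are read in the frame of $(\gr V,\gr W)$ induced by $\be$.
\end{say}

\begin{definition}
The pair $(\be,\lambda)$, and the filtrations it defines, are {\em optimal} for $F$ over $L$ if
\[
2\wt_\be(F,\lambda)-|\lambda|^2
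\]
is as large as possible among all frames over $L$ and all $\lambda\in\br^{m+n}$.
\end{definition}

Optimal pairs exist. Indeed, by \eqref{plucker}, only finitely many functions of $\lambda$ occur here as $\be$ varies. Each is continuous and tends to $-\infty$ as $|\lambda|\to\infty$.

Call a frame of $(\gr V,\gr W)$ {\em homogeneous} if its vectors are homogeneous of degrees $a_1,\dots,a_m;b_1,\dots,b_n$. Any pair of bases consisting of homogeneous vectors can be ordered in this way.

\begin{proposition}\label{basic}
Let $(\be,\lambda)$ be optimal for $F$. For every homogeneous frame $\bh$ of $(\gr V,\gr W)$ and every $\nu\in\br^{m+n}$,
\begin{equation}\label{key}
\wt_\bh(\gr F,\nu)\le\langle\lambda,\nu\rangle .
\end{equation}
In particular $\sum a_i=\sum b_j=r$.
\end{proposition}

\begin{proof}
Lift $\bh$ to a frame $\be'$ of $(V,W)$. Then $(\be',\lambda)$ defines the same filtrations as $(\be,\lambda)$. For small $t>0$, a set $I$ that minimizes $(\lambda+t\nu)(I)$ in \eqref{plucker} must minimize $\lambda(I)$. The description of $\bigwedge^r\gr F$ therefore gives
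\[
\wt_{\be'}(F,\lambda+t\nu)=\wt_\be(F,\lambda)+t\wt_\bh(\gr F,\nu).
\]
By optimality, $2t\wt_\bh(\gr F,\nu)\le|\lambda+t\nu|^2-|\lambda|^2$. Divide by $2t$ and let $t\to0$. For the last assertion take $\nu=\pm(1,\dots,1;0,\dots,0)$ and $\nu=\pm(0,\dots,0;1,\dots,1)$, for which the left side of \eqref{key} is $\pm r$.
\end{proof}

\section{Invariance of optimal filtrations}

{\em In this section $L$ has characteristic $p>m+n-2$.}

\begin{say}{\bf Jordan frames.}
Let $A$ and $B$ be nilpotent endomorphisms of $V$ and $W$. A {\em Jordan frame} is a frame whose basis of $V$ is a union of strings $u_0,\dots,u_s$, with $Au_i=u_{i+1}$ for $i<s$ and $Au_s=0$, and whose basis of $W$ is a union of such strings for $B$. Its {\em centred weight} $\nu\in\br^{m+n}$ gives $u_i$ the value $2i-s$.
\end{say}

\begin{lemma}\label{lefschetz}
Let $\bh$ be a Jordan frame with centred weight $\nu$. If $F$ is stable under $N=A\otimes1+1\otimes B$, then $\wt_\bh(F,\nu)\ge0$.
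\end{lemma}

\begin{proof}
The weight $\nu$ defines a grading $V\otimes W=\bigoplus T_c$ by integers $c$ with $|c|\le m+n-2$, and $N$ has degree $2$. We claim that $N^c:T_{-c}\to T_c$ is injective for all $c>0$. This suffices: the graded space of $F$ for $\nu$ is stable under $N$, so $\dim\gr^cF\ge\dim\gr^{-c}F$ for all $c>0$.

Define $A'$ on each string by $A'u_i=i(s+1-i)u_{i-1}$. Define $B'$ likewise, and put $N'=A'\otimes1+1\otimes B'$. Since $[A,A']u_i=(2i-s)u_i$, the commutator $[N,N']$ acts on $T_c$ as the scalar $c$. By induction on $j\ge1$,
\begin{equation}\label{sl2}
N'N^jz=N^jN'z+j(c+1-j)N^{j-1}z\qquad(z\in T_{-c}).
\end{equation}
Suppose that the claim fails. Take the largest $c$ for which it does, and $0\ne z\in T_{-c}$ with $N^cz=0$. Formula \eqref{sl2} with $j=c+2$ gives $N^{c+2}N'z=0$. As $N'z\in T_{-c-2}$, the choice of $c$ forces $N'z=0$. Now \eqref{sl2} for $j=c,\dots,1$ gives
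\[
0=N'^{\,c}N^cz=(c!)^2z .
\]
This is impossible, since $c\le m+n-2<p$.
\end{proof}

\begin{say}{\bf Operators.}
Let $\partial$ be a derivation of $L$. A {\em $\partial$--operator} on a vector space is an additive map $D$ with $D(fv)=\partial(f)v+fD(v)$ for $f\in L$. For $\partial=0$ it is a linear map. If $D_V$ and $D_W$ are $\partial$--operators on $V$ and $W$, then $D_V\otimes1+1\otimes D_W$ is a well-defined $\partial$--operator on $V\otimes W$.
\end{say}

\begin{proposition}\label{invariance}
Let $(\be,\lambda)$ be optimal for $F$. Let $D_V$ and $D_W$ be $\partial$--operators such that $D=D_V\otimes1+1\otimes D_W$ preserves $F$. Then $D_V$ preserves every $V^a$ and $D_W$ preserves every $W^b$.
\end{proposition}

\begin{proof}
Suppose not. There is then a least $d>0$ such that $D_VV^a\subset V^{a-d}$ and $D_WW^b\subset W^{b-d}$ for all $a,b$. The operators induce maps $A$ on $\gr V$ and $B$ on $\gr W$ of degree $-d$. These are nilpotent and not both zero. They are $L$--linear, because for $v\in V^a$ the term $\partial(f)v$ lies in $V^a\subset V^{>a-d}$, and similarly for $W$. The map of degree $-d$ induced by $D$ is $A\otimes1+1\otimes B$, so this map preserves $\gr F$.

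Choose a homogeneous Jordan frame $\bh$ for $A$ and $B$. This is possible because the usual construction of a Jordan basis only chooses complements to $\ker A^{i-1}+A(\ker A^{i+1})$ in $\ker A^i$, and these subspaces are graded. Its centred weight $\nu$ is nonzero, since $(A,B)\ne(0,0)$. A string whose first vector has degree $a$ contributes
\[
\sum_{i=0}^s(a-id)(2i-s)=-\frac d2\sum_{i=0}^s(2i-s)^2
\]
to $\langle\lambda,\nu\rangle$. Lemma \ref{lefschetz}, applied to $\gr F$, and \eqref{key} now give the contradiction
\[
0\le\wt_\bh(\gr F,\nu)\le\langle\lambda,\nu\rangle=-\frac d2|\nu|^2<0 .\qedhere
\]
\end{proof}

\section{The tensor product theorem}

\begin{theorem}\label{charp}
Let $(V,\theta_V)$ and $(W,\theta_W)$ be semistable Hitchin pairs of ranks $m$ and $n$, in characteristic $p>m+n-2$. Then their tensor product is semistable.
\end{theorem}

\begin{proof}
Let $F\subset V\otimes W$ be an invariant subbundle of rank $r>0$. We must show that $\deg F\le r(\mu(V)+\mu(W))$.

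\smallskip\noindent{\it Filtrations by invariant subbundles.}
Choose optimal filtrations for $F_K\otimes K_\infty$ over $K_\infty$, with weights $\lambda=(a_i;b_j)$. Let $\ell_0$ be the least integer such that both are defined over $K_{\ell_0}$. They are then optimal over every $K_\ell$ with $\ell\ge\ell_0$.

Suppose that $\ell_0>0$, and consider the operators $1\otimes\partial_{\ell_0}$ on $V_K\otimes K_{\ell_0}$ and $W_K\otimes K_{\ell_0}$. The operator they induce on the tensor product preserves $F_K\otimes K_{\ell_0}$. By Proposition \ref{invariance} they preserve the filtrations. By Lemma \ref{descent} the filtrations are then defined over $K_{\ell_0-1}$, a contradiction. Hence $\ell_0=0$, and we have filtrations of $V$ and $W$ by subbundles $V^a$ and $W^b$.

Apply Proposition \ref{invariance} again, now over $K$ and with $\partial=0$, to each pair $\theta^i_V,\theta^i_W$ of Remark \ref{components}. It shows that all the $V^a$ and $W^b$ are invariant.

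Let $c_1<\dots<c_t$ be the distinct values of the $a_i$, and let $f=\deg-\mu(V)\rk$. Then $f(V)=0$, and $f(V^a)\le0$ by semistability. Summation by parts gives
\[
\sum_aa\,f(\gr^aV)=\sum_{i=2}^t(c_i-c_{i-1})f(V^{c_i})\le0 .
\]
The same argument applies to $W$. Since $\sum a_i=\sum b_j=r$, we obtain
\begin{equation}\label{delta}
\delta:=\sum_aa\deg\gr^aV+\sum_bb\deg\gr^bW\le r(\mu(V)+\mu(W)).
\end{equation}

\smallskip\noindent{\it The bound on the degree.}
It remains to prove that $\deg F\le\delta$. The induced filtration of $F$ gives a subsheaf $\gr F\subset\gr V\otimes\gr W$ with the same rank and degree as $F$. Fix $\ell$, and apply Lemma \ref{minkowski} on $X_\ell$ to each $\phi_\ell^*\gr^aV$ and each $\phi_\ell^*\gr^bW$. We get injections
\[
\phi_\ell^*\gr V\to\bigoplus_{i=1}^m\cl_i,\qquad\phi_\ell^*\gr W\to\bigoplus_{j=1}^n\cm_j,
\]
which are generically isomorphisms. Generators of the generic fibres of the $\cl_i$ and $\cm_j$ form a homogeneous frame $\bh$ over $K_\ell$. Put $\nu=(\deg\cl_i;\deg\cm_j)$. As $X_\ell$ has genus $g$, the bounds in the lemma give
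\[
\langle\lambda,\nu\rangle\le p^\ell\delta+C,\qquad C=g\Big(\sum|a_i|+\sum|b_j|\Big).
\]
The line bundle $\det\phi_\ell^*\gr F$ embeds in $\bigoplus_I\bigotimes_{(i,j)\in I}(\cl_i\otimes\cm_j)$. The summand indexed by $I$ has degree $\nu(I)$, so $p^\ell\deg F\le\nu(I)$ whenever the component indexed by $I$ is nonzero. By \eqref{plucker}, and by \eqref{key} over $K_\ell$,
\[
p^\ell\deg F\le\wt_\bh(\gr F,\nu)\le\langle\lambda,\nu\rangle\le p^\ell\delta+C .
\]
The constant $C$ does not depend on $\ell$. Letting $\ell\to\infty$ gives $\deg F\le\delta$, and \eqref{delta} finishes the proof.
\end{proof}

\begin{theorem}\label{charzero}
In characteristic $0$, the tensor product of any two semistable Hitchin pairs $(V,\theta_V)$ and $(W,\theta_W)$ is semistable.
\end{theorem}

\begin{proof}
We use the standard specialization argument. Let $F\subset V\otimes W$ be a nonzero invariant subbundle. Choose a finitely generated subring $R\subset k$, containing $1/(m+n)!$, over which the smooth projective curve, the bundles, the Higgs fields and the invariant subbundle $F$ are all defined. We may also assume that, over $R$, both $V$ and $W$ are subbundles of a sum of copies of one line bundle. Put $S=\operatorname{Spec}R$.

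The degrees of subbundles of $V_s$ and $W_s$ are then bounded above, uniformly in the geometric point $s$ of $S$. So the subbundles whose slope exceeds that of the ambient bundle have finitely many possible ranks and degrees. Quotients of given rank and degree are parametrized by a Quot scheme of finite type over $S$ (\cite{Gr}). In it, local freeness is an open condition and invariance of the kernel is a closed one. Thus the destabilizing invariant subbundles of the $V_s$ and $W_s$ are parametrized by an $S$--scheme of finite type.

This scheme has no point over $R\hookrightarrow k$, and $k$ is algebraically closed. Hence its generic fibre is empty, and it is empty over a nonempty open subset of $S$. Let $s$ be a geometric point over a closed point of that subset. It has characteristic $p>m+n$, and $V_s$ and $W_s$ are semistable. Degrees are constant over $S$, so Theorem \ref{charp} gives $\mu(F)=\mu(F_s)\le\mu(V)+\mu(W)$.
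\end{proof}

This proves Theorem \ref{A}.

\section{Representations of low height}

\begin{say}{\bf Principal Hitchin pairs.}
Let $G$ be a connected semisimple group over $k$, with Lie algebra $\mathfrak g$ and maximal torus $T$. A {\em principal $G$--Hitchin pair} is a $G$--bundle $E$ with a section $\theta$ of $E(\mathfrak g)\otimes\mfu$. Integrability apart, this is the Tannakian notion of \cite{BP}, since $\mathfrak g$ is the space of tensor derivations of the forgetful functor on representations of $G$. A reduction $E_P$ to a parabolic subgroup $P$, with Lie algebra $\mathfrak p$, is a {\em Higgs reduction} if $\theta$ lies in $E_P(\mathfrak p)\otimes\mfu$. The pair is {\em semistable} if $\deg E_P(\chi)\le0$ for all Higgs reductions and all dominant characters $\chi$ of $P$.

The height $\operatorname{ht}(\chi)$ of a weight is the sum of its coefficients on the simple roots. A representation $\rho:G\to SL(M)$ has {\em low height} if $k$ has characteristic $0$, or if $2\operatorname{ht}(\chi)<p$ for all weights $\chi$ of $M$. The longest element of the Weyl group reverses the sign of heights. So in the second case, for any choice of simple roots, the heights of two weights of $M$ differ by less than $p$.
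\end{say}

Besides the basic structure theory of $G$, we quote two classical facts. The second takes the place of Lemma \ref{minkowski}.
\begin{enumerate}
\item[\bf(a)] (\cite[Theorem 1.9]{St}, \cite[8.6]{BS}) Every $G$--bundle on $X$ is trivial at the generic point.
\item[\bf(b)] (\cite[Satz 2.2.6]{Ha}) Let $Z$ be a connected reductive group with Borel subgroup $B$. There is a constant $C$, depending only on $Z$ and $g$, such that every $Z$--bundle on a curve of genus $g$ has a reduction $E_B$ with $\deg E_B(\alpha)\ge-C$ for all simple roots $\alpha$ of $B$.
\end{enumerate}

\begin{say}{\bf Optimal weights.}
Give $\mathfrak a=X^*(T)\otimes\br$ an inner product invariant under the Weyl group. An element $\lambda\in\mathfrak a$ grades every representation of $G$, the weight $\chi$ being placed in degree $\langle\chi,\lambda\rangle$. The associated decreasing filtration is stable under the parabolic subgroup $P_\lambda$ whose roots are those with $\langle\alpha,\lambda\rangle\ge0$.

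Let $L\supset k$ be a field and $F\subset M_L$ a subspace of dimension $r>0$. Define $\gr F\subset M_L$ and $\wt(F,\lambda)$ as in Section 3. As in \eqref{plucker}, $\wt(F,\lambda)$ is the least value of $\langle\chi,\lambda\rangle$ over the weights $\chi$ occurring in a generator of $\bigwedge^rF$. It does not change when $F$ is moved by $P_\lambda(L)$. As before, $2\wt(hF,\lambda)-|\lambda|^2$ attains a maximum on $G(L)\times\mathfrak a$, and we call a maximizing pair $(h,\lambda)$ {\em optimal}.
\end{say}

Part (ii) of the next lemma is a form of \cite[Proposition 1.9]{RR}. The truncated exponential in part (iii) is Serre's device (\cite{Se}), used in this context in \cite{IMP}.

\begin{lemma}\label{group}
Suppose that $k$ has characteristic $p$, that $M$ has low height, and that $(1,\lambda)$ is optimal for $F$. Put $P=P_\lambda$ and $F_0=\gr F$.
\begin{enumerate}
\item[(i)] $\wt(uF_0,\nu)\le\langle\lambda,\nu\rangle$ for all $u\in P(L)$ and $\nu\in\mathfrak a$.
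\item[(ii)] Every $h\in G(L)$ with $hF_0=F_0$ lies in $P(L)$.
\item[(iii)] If $\partial$ is a $k$--derivation of $L$, $y\in\mathfrak g_L$, and $\partial+d\rho(y)$ preserves $F$, then $y\in\mathfrak p_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pair $(u,\lambda)$ is also optimal. Replacing $\lambda$ by $\lambda+t\nu$, as in Proposition \ref{basic}, gives $\wt(\gr(uF),\nu)\le\langle\lambda,\nu\rangle$. Now $\gr(uF)=\gr(uF_0)$. Moreover $\wt(uF_0,\nu)\le\wt(\gr(uF_0),\nu)$, because passing to $\gr$ only deletes weights from a generator of $\bigwedge^r$.

(ii) Since $F_0$ is graded, (i) with $\nu=\pm\lambda$ gives $\wt(F_0,\lambda)=|\lambda|^2$. By the Bruhat decomposition, $h=u'\sigma u$ with $u,u'\in P(L)$ and $\sigma$ normalizing $T$. Then
\[
|\lambda|^2=\wt(hF_0,\lambda)=\wt(uF_0,\sigma^{-1}\lambda)\le\langle\lambda,\sigma^{-1}\lambda\rangle .
\]
As $|\sigma^{-1}\lambda|=|\lambda|$, this forces $\sigma\lambda=\lambda$. Hence $\sigma$ and $h$ lie in $P(L)$.

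(iii) Suppose not, and let $x\ne0$ be the component of $y$ of lowest degree $-d<0$. As in Proposition \ref{invariance}, $N=d\rho(x)$ preserves $F_0$. Let $U$ be the unipotent group whose roots are those with $\langle\alpha,\lambda\rangle<0$, and choose simple roots for which these roots are positive. For each of them let $u_\alpha(t)$ be the root subgroup, and let $N_\alpha$ be the derivative of $\rho(u_\alpha(t))$ at $t=0$.

By low height, any product of $p$ of the $N_\alpha$ vanishes. For the same reason $\rho(u_\alpha(t))$ has degree less than $p$ in $t$, and so equals $\exp(tN_\alpha)$. The Campbell--Hausdorff formula applies to the span of the $N_\alpha$, since its terms of degree less than $p$ have denominators prime to $p$. Let $\mathfrak n_j$ be the span of the $N_\alpha$ with $\operatorname{ht}(\alpha)\ge j$. For $\sum t_\alpha N_\alpha$ summed over these roots, the formula gives
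\[
\prod\exp(-t_\alpha N_\alpha)\cdot\exp\Big(\sum t_\alpha N_\alpha\Big)\in\exp(\mathfrak n_{j+1}).
\]
By descending induction, $\exp(\mathfrak n_1)\subset\rho(U(L))$. So $\exp N=\rho(h)$ for some $h\in U(L)$, and $h$ preserves $F_0$. By (ii), $h$ lies in $U(L)\cap P(L)=\{1\}$. Hence $N=0$.

The kernel of $d\rho$ is stable under $T$, so $N_\alpha=0$ for some root $\alpha$ with $\langle\alpha,\lambda\rangle=-d$. Then $\rho$ is trivial on $u_\alpha$, hence on its conjugate $u_{-\alpha}$, and hence on the coroot of $\alpha$. All weights of $M$ are therefore orthogonal to $\alpha$. Now (i) with $\nu=\alpha$ gives $0\le-d$, a contradiction.
\end{proof}

\begin{theorem}\label{lowheight}
If $(E,\theta)$ is a semistable principal $G$--Hitchin pair and $M$ has low height, then $(E(M),d\rho(\theta))$ is semistable.
\end{theorem}

\begin{proof}
Let $F\subset E(M)$ be an invariant subbundle of rank $r>0$. We must show that $\deg F\le0$. Assume first that $k$ has characteristic $p$.

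\smallskip\noindent{\it The Higgs reduction.}
Trivialize $E$ over $K$, by (a). Choose $(h,\lambda)$ optimal for $F_K$ over $K_\infty$, with $h\in G(K_\ell)$ and $\ell$ minimal. Put $P=P_\lambda$. Suppose that $\ell>0$. The subspace $h(F_K\otimes K_\ell)$ is stable under
\[
\rho(h)\circ\partial_\ell\circ\rho(h)^{-1}=\partial_\ell-d\rho\big((\partial_\ell h)h^{-1}\big).
\]
By Lemma \ref{group}(iii), the logarithmic derivative $(\partial_\ell h)h^{-1}$ lies in $\mathfrak p_{K_\ell}$. This says that $\partial_\ell$ kills the affine coordinates of the point $Ph$ of $P\backslash G$, so that point is defined over $K_{\ell-1}$. Since $G\to P\backslash G$ has local sections, $uh\in G(K_{\ell-1})$ for some $u\in P(K_\ell)$. But $(uh,\lambda)$ is also optimal, a contradiction.

So $\ell=0$, and after changing the trivialization we may take $h=1$. The trivialization defines a reduction to $P$ over $K$. It extends to a reduction $E_P$ on $X$, because $G/P$ is projective. By Lemma \ref{group}(iii) with $\partial=0$, this is a Higgs reduction. Since $\lambda$ is a nonnegative real combination of dominant characters of $P$, we get $\deg E_P(\lambda)\le0$, the degree being extended linearly.

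\smallskip\noindent{\it The bound on the degree.}
Let $Z\supset T$ be the Levi subgroup of $P$, and let $E_Z$ be the bundle induced by $P\to Z$. The subsheaf $\gr F\subset E_Z(M)$ has degree $\deg F$ and generic fibre $F_0=\gr F_K$. Fix a Borel subgroup $B\supset T$ of $Z$, and take $C$ as in (b). Fix $\eta\in\mathfrak a$ with $\langle\alpha,\eta\rangle>C$ for all simple roots $\alpha$ of $B$.

For any $\ell$, let $E_B$ be a reduction of $\phi_\ell^*E_Z$ as in (b). Define $\nu_0\in\mathfrak a$ by $\langle\chi,\nu_0\rangle=\deg E_B(\chi)$ for all characters $\chi$. Then $\nu=\nu_0+\eta$ is positive on the roots of $B$. So $\nu$ defines a filtration of $E_B(\bigwedge^rM)$ whose piece of degree $c$ is a direct sum of line bundles $E_B(\chi)$ with $\langle\chi,\nu\rangle=c$.

In a generic trivialization of $E_B$, the sheaf $\phi_\ell^*\gr F$ becomes $zF_0$ for some $z\in Z(K_\ell)$. Its determinant therefore has a nonzero map to some $E_B(\chi)$, where $\chi$ is a weight of $\bigwedge^rM$ with $\langle\chi,\nu\rangle=\wt(zF_0,\nu)$. By Lemma \ref{group}(i), $\langle\chi,\nu\rangle\le\langle\lambda,\nu\rangle$. Hence
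\[
p^\ell\deg F\le\langle\chi,\nu_0\rangle\le\langle\lambda,\nu_0\rangle+\langle\lambda-\chi,\eta\rangle .
\]
Here $\langle\lambda,\nu_0\rangle=p^\ell\deg E_P(\lambda)\le0$, and the last term is bounded independently of $\ell$. So $\deg F\le0$.

\smallskip\noindent{\it Characteristic $0$.}
For each of the finitely many standard maximal parabolic subgroups $P$, fix an equivariant embedding of $G/P$ in the space of lines of a representation $M_P$. Spread out all the data, including $G$, $T$, $\rho$ and these embeddings, as in Theorem \ref{charzero}. The weights of $M$ are the same on all fibres. After inverting finitely many primes, every fibre of $M$ therefore has low height.

A dominant character is a nonnegative combination of fundamental weights. So a fibre $(E_s,\theta_s)$ that is not semistable has a destabilizing Higgs reduction to one of these maximal $P$. Such a reduction is a line subbundle of $E_s(M_P)$ of positive degree, subject to the closed conditions of lying in $E_s(G/P)$ and of being a Higgs reduction. As in Theorem \ref{charzero}, these subbundles are parametrized by a scheme of finite type with empty generic fibre. Hence $(E_s,\theta_s)$ is semistable at some geometric point $s$ of positive characteristic, and $\deg F=\deg F_s\le0$.
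\end{proof}

\begin{remark}
In the proof of Theorem \ref{A}, the bound on $p$ enters only through the factor $(c!)^2$ in Lemma \ref{lefschetz}. That lemma already fails for $p=m=n=2$. If $Ae_1=e_2$ and $Bf_1=f_2$, the span of $e_1\otimes f_1$ and $e_1\otimes f_2+e_2\otimes f_1$ is stable under $N$ and has weight $-2$.
\end{remark}

\end{document}
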